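\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{kor}[theorem]{Corollary}
\newtheorem{ddd}[theorem]{Definition}
\newcommand{\para}{\par\medskip\refstepcounter{subsection}\noindent{\it\thesubsection}\quad}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fr}{\mathfrak}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}

\title{Representation theoretic lifts\\ near the walls of the Weyl chamber}
\author{Claude}
\date{Autonomous unpublished manuscript}

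\begin{document}
\maketitle

\begin{abstract}
The representation theoretic lifts of eigensections of vector bundles over a compact locally symmetric space are known to be invariant under the Weyl chamber flow if the parameters of the underlying unitary principal series tend to infinity in a regular direction. We prove this invariance without regularity, even if the parameters stay on a wall. In that case the lifts are also invariant under the noncompact semisimple part of the Levi subgroup of the wall. The parameters have to be unbounded in each noncompact simple factor. A second condition is void for split groups and for functions. The cocompact lattice is arbitrary, and no Hecke operators are used.
\end{abstract}

\tableofcontents

\section{Introduction}

\para
Let $\Gamma\backslash G/K$ be a compact locally symmetric space, let $G=KAN$ be an Iwasawa decomposition, and put $M=Z_K(A)$. An embedding of a unitary principal series representation $H^{\kappa,i\lambda}$, $\kappa\in\hat M$, $\lambda\in\fr a^*$, into $L^2(\Gamma\backslash G)$ produces eigensections of the bundles $\Gamma\backslash G\times_KV_\gamma$. Quantum ergodicity asks how these sections are distributed along a sequence $\lambda_n\to\infty$.

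Silberman and Venkatesh \cite{SV} lifted the limit distribution to $\Gamma\backslash G$ in the case of functions. Bunke and Olbrich \cite{BO} did so for bundles, and their main theorem says that the lift is $A$-invariant. Both papers require the direction of $\lambda_n$ to converge to a regular ray. The entropy estimates of \cite{AS} are proved under the same assumption.

\para
For functions, Silberman \cite{Si} treated singular limit directions. His lift is invariant under the subgroup of $A$ which is fixed by the stabilizer of the limit direction in the Weyl group. This subgroup can be one-dimensional, and he points out that higher rank measure rigidity is then not available. Brooks and Lindenstrauss \cite{BL} proved equidistribution on irreducible compact quotients of a product of two hyperbolic planes when one of the two parameters stays bounded.

\para\label{hyp}
We show that no invariance is lost at the walls, and that in fact invariance is gained. After passing to a subsequence, $\langle\lambda_n,\alpha\rangle$ converges in $[-\infty,\infty]$ for every root $\alpha$. The roots with a finite limit define a Levi subgroup $L$. Let $L'$ be the product of its noncompact simple factors. For an indivisible root $\alpha$ let $\fr g^\alpha$ be the rank one subalgebra generated by the root spaces of $\pm\alpha$. We make two assumptions.
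\begin{itemize}
\item[(A)] The component of $\lambda_n$ in each noncompact simple factor of $G$ tends to infinity.
\item[(B)] If $\langle\lambda_n,\alpha\rangle\to0$, then $d\kappa$ vanishes on $\fr m\cap\fr g^\alpha$.
\end{itemize}
Condition (B) always holds if $G$ is split, and it holds for all $G$ in the case of functions. Our main result (Theorem \ref{main}) is that {\em under (A) and (B) every representation theoretic lift is invariant under $A$ and under $L'$}.

Thus, if the parameters stay at bounded distance from a wall, then {\em the quantum limit is the projection of a mixture of homogeneous measures} (Corollary \ref{hom}). In particular it gives no mass to closed geodesics or compact flats.

\para
Condition (A) is necessary for general $\Gamma$. This is seen on a product $\Gamma_1\backslash G_1\times\Gamma_2\backslash G_2$ by keeping a nonconstant real eigenfunction on the second factor fixed.

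We do not know whether (B) can be dropped. It enters only through Lemma \ref{wander}, which is false without it: the discrete series of $SL(2,\mathbb C)/SL(2,\R)$ consists of principal series with $\lambda=0$. As in \cite{BO} we consider unitary principal series only, so the nontempered representations admitted in \cite{Si} are not covered.

\para
In Section \ref{lift} we use wave packets, in the spirit of \cite{NV} but with a separate scale for each root, in order to construct an operator valued measure $\Phi$ on $\Gamma\backslash G$. It is invariant under the split center of $L$ and covariant for a principal series $\tau$ of $L$. This already proves the theorem if the distance of $\lambda_n$ from the walls tends to infinity, however slowly.

The remaining sections turn covariance into invariance. Let $S$ be a simple factor of $L'$. In Section \ref{cov} we show that $\Phi$ is $S$-invariant wherever one can attach to it, equivariantly, a nonfixed point of a projective representation of $S$. This combines the local structure theorem of \cite{BLV} with unique continuation at infinity. For related uses of the latter see \cite{BS,WW}.

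We then look for such projective data. If $\Phi$ charges an orbit of the normalizer of $S$, we take the direction from which the eigenfunctions approach the orbit (Section \ref{blow}). This is a two-microlocal measure, compare \cite{FK}. If $\Phi$ charges no orbit but has no entropy transverse to the orbits, we adapt Patterson's construction \cite{Pa}. If the transverse entropy is positive, then the absence of projective data forces two different product structures of the kind studied in \cite{EK}, and these yield unipotent invariance. The last two cases are treated in Section \ref{ent}.

\section{Operator valued lifts}\label{lift}

\para
Let $G$ be a connected semisimple linear Lie group, let $\Gamma\subset G$ be a cocompact lattice, and put $X=\Gamma\backslash G$. We let $G$ act on $X$ from the left by $gx:=xg^{-1}$ and on functions by $R(g)f(x)=f(xg)$. The Killing form is denoted by $B$, and on $\fr p$ also by $\langle\,,\rangle$. It identifies $\fr a^*$ with $\fr a$. Hermitian products are conjugate linear in the first variable.

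The space $H^{\kappa,i\lambda}\cong L^2(K\times_MV_\kappa)$ consists of functions on $G$ with $\phi(gman)=a^{i\lambda-\rho}\kappa(m)^{-1}\phi(g)$. Fix a finite-dimensional unitary representation $\gamma$ of $K$ and a unit vector $T\in[V_\kappa\otimes V_\gamma]^M$. Let $\psi_T$ be the $K$-invariant element of $H^{\kappa,i\lambda}\otimes V_\gamma$ with $\psi_T(1)=T$. Put $A_\gamma=C(X)\otimes\End(V_\gamma)$, with the $K$-action $(kf)(x)=\gamma(k)f(xk)\gamma(k)^{-1}$.

\para
Let $\xi_n:H^{\kappa,i\lambda_n}\to L^2(X)$ be unitary embeddings with $\lambda_n\to\infty$. For $f$ in $C(X)$ or in $A_\gamma$ put $\Phi_n(f)=\xi_n^*f\xi_n$. If $f$ and $\psi$ are $K$-finite, then $\Phi_n(f)\psi$ stays in a bounded subset of a finite-dimensional space of smooth sections. In this notation the functional of \cite{BO} on the $K$-finite elements of $A_\gamma$ is
$$\sigma^{\xi_n}_{\psi_T,\delta_T}(f)=\langle(\Phi_n(f^*)\psi_T)(1),T\rangle .$$

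Let $(\varpi_j)$ be the basis of $\fr a$ dual to the simple roots, and write $\lambda_n=\sum_jt_{n,j}\varpi_j$. We assume $t_{n,j}\ge0$. Since $H^{\kappa,i\lambda}\cong H^{w\kappa,iw\lambda}$, this excludes no representation.

\begin{ddd}
The sequence $\xi_n$ is called arranged if each $t_{n,j}$ converges in $[0,\infty]$ and the functionals $\sigma^{\xi_n}_{\psi_T,\delta_T}$ converge pointwise. Their limit $\sigma_T$ is the representation theoretic lift.
\end{ddd}

Every sequence has an arranged subsequence. We fix an arranged sequence, and we pass to further subsequences without comment.

\para
Let $J=\{j\mid t_{n,j}\to\infty\}$ and put
$$\lambda_n'=\sum_{j\in J}t_{n,j}\varpi_j,\qquad Z_0=\sum_{j\in J}\varpi_j,\qquad \fr a_1=\sum_{j\in J}\R\varpi_j .$$
Then $L=Z_G(Z_0)$. The group $A_1=\exp\fr a_1$ is central in $L$, and $AL'=A_1L'$. Let $U$ and $\bar U$ be the unipotent groups belonging to the positive and the negative eigenvalues of $\ad Z_0$. These eigenvalues are integers. Put $K_L=K\cap L$.

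Let $\tau_n$ be the principal series of $L$ with parameters $(\kappa,\lambda_n-\lambda_n')$, realized on $H_\tau=L^2(K_L\times_MV_\kappa)$. The parameters converge, and we denote the limit representation by $\tau$. By induction in stages $H^{\kappa,i\lambda_n}$ is induced from $LU$, from the twist of $\tau_n$ by the unitary character $\chi_n$ with differential $-i\lambda_n'$.

\para
Decompose $\fr u\oplus\bar{\fr u}=\bigoplus_\beta\fr g_\beta$ under $\fr a_1$. The numbers
$$\ve_\beta=|\beta(\lambda_n')|^{-1/2}$$
tend to zero. Let $\Delta_n$ act on $\fr g_\beta$ by $\ve_\beta$, and let $d_n$ be its determinant on $\bar{\fr u}$. With a suitable Lebesgue measure,
$$\phi^\sharp(x)(k)=d_n^{1/2}\phi(\exp(\Delta_nx)k),\qquad x\in\bar{\fr u},\ k\in K_L,$$
defines a unitary map from $H^{\kappa,i\lambda_n}$ onto $L^2(\bar{\fr u})\otimes H_\tau$. Define $I_n$ by $I_n\phi^\sharp=\xi_n\phi$. Let $\omega$ be the unitary representation of $L$ on $L^2(\bar{\fr u})$ given by the adjoint action. Since $\Delta_n$ commutes with $\Ad(L)$, we have
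\begin{equation}\label{Lcov}
R(l)I_n=\chi_n(l)\,I_n\,(\omega\otimes\tau_n)(l),\qquad l\in L.
\end{equation}
Put $\sW(Y)u(x)=u(x-Y)$ for $Y\in\bar{\fr u}$ and $\sW(Y)u(x)=e^{-iB(x,Y)}u(x)$ for $Y\in\fr u$. These operators act irreducibly on $L^2(\bar{\fr u})$.

\begin{lem}\label{heis}
For $Y\in\fr g_\beta$ we have $R(\exp\ve_\beta Y)I_n-I_n\sW(Y)\to0$ strongly.
\end{lem}

\begin{proof}
Write $e^{-\ad x}Y=Y_{\bar{\fr u}}+Y_{\fr l}+Y_{\fr u}$ and $b(z)=z/(1-e^{-z})$. Before rescaling, $Y$ acts at $x\in\bar{\fr u}$ by
$$-\partial_{b(\ad x)Y_{\bar{\fr u}}}-iB(\lambda_n',Y_{\fr l})+d\tau_n(Y_{\fr l})+\tfrac12{\rm tr}(\ad Y_{\fr l}|_{\fr u}).$$
Replace $x$ by $\Delta_nx$ and $Y$ by $\ve_\beta Y$. The last two terms tend to zero. The first two are finite sums over brackets $[x_k,\dots[x_1,Y]\dots]$ with $x_i\in\fr g_{-\beta_i}$, and such a bracket carries the factor $\ve_\beta\ve_{\beta_1}\cdots\ve_{\beta_k}$.

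If its weight $-\beta'$ is negative, then the derivative contributes a further factor $\ve_{\beta'}^{-1}$. We have $\beta'(\lambda_n')\le|\beta(\lambda_n')|+\sum\beta_i(\lambda_n')$, so $\ve_{\beta'}$ is at least a constant times the smallest of the $k+1$ factors. Hence the term tends to zero unless $k=0$, in which case it is $-\partial_Y$.

If its weight is zero, then $\beta=\sum\beta_i$, and by invariance of $B$ the pairing with $\lambda_n'$ contributes the factor $\ve_{\beta_k}^{-2}$. Since $\ve_\beta\le\ve_{\beta_k}$, the term tends to zero unless $k=1$, in which case it is $-iB(x,Y)$.

So the generators converge on $C_c^\infty(\bar{\fr u})\otimes H_\tau^\infty$. This space is stable under $\sW(tY)$, and Duhamel's formula gives the assertion.
\end{proof}

\para
Along a subsequence $I_n^*fI_n$ converges weakly for all $f\in C(X)$. By Lemma \ref{heis} and uniform continuity of $f$ the limit commutes with all $\sW(Y)$. It therefore has the form $1\otimes\Phi(f)$. The map $\Phi:C(X)\to\mathcal B(H_\tau)$ is positive and unital, and we regard it also as an operator valued Borel measure. By (\ref{Lcov}),
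\begin{equation}\label{Pcov}
\Phi(R(l)f)=\tau(l)\Phi(f)\tau(l)^{-1},\qquad l\in L.
\end{equation}
As $\tau(A_1)$ consists of scalars, $\Phi$ is $A_1$-invariant.

\begin{prop}\label{comp}
If $f\in C^\infty(X)$ and $\psi\in L^2(K\times_MV_\kappa)$ are $K$-finite, then $(\Phi_n(f)\psi)|_{K_L}\to\Phi(f)(\psi|_{K_L})$.
\end{prop}

\begin{proof}
We may assume $\Phi_n(f)\psi\to\psi'$. For $j\in J$ put
$$r_j(k)=|\Ad(k)\varpi_j-\varpi_j|,\qquad p^j(k)=\langle\varpi_j-\Ad(k)\varpi_j,Z_0\rangle,$$
and let $p_n=\sum_{j\in J}t_{n,j}p^j$. Kostant's convexity theorem gives $\langle\Ad(k)\varpi_j,\varpi_i\rangle\le\langle\varpi_j,\varpi_i\rangle$, hence $p^j\ge r_j^2/2$. Now $p^j$ is a smooth nonnegative function on the flag manifold $\Ad(K)\varpi_j$. It vanishes at the base point, and so does the vector field $\mathcal X$ induced by $Z_0$. Therefore
\begin{equation}\label{symb}
p_n\asymp\sum_{j\in J}t_{n,j}r_j^2,\qquad|\mathcal X^kp_n|\le C_kp_n .
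\end{equation}

For small $x\in\bar{\fr u}$, the number $r_j(k(\exp x))$ is comparable to the distance of $x$ from the centralizer of $\varpi_j$ in $\bar{\fr u}$. Hence $p_n(k(\exp\Delta_nx))\asymp|x|^2$ as long as $\Delta_nx$ is small. For fixed $r$ and large $n$ the set $\{p_n\le r\}$ is thus a bounded set in the coordinate $x$, and it has volume $O(d_n)$.

By (\ref{symb}), $p_n^{1/2}$ is comparable to the distance from the base point in a $K$-invariant metric on $K/K_L$, induced by an embedding into the Euclidean space $\fr p^J$. Covering large balls by unit balls we get
\begin{equation}\label{vol}
{\rm vol}\{p_n\le r\}\le Cr^md_n\qquad(r\ge1)
\end{equation}
with $C,m$ independent of $n$.

Let $u\in C_c^\infty(\bar{\fr u})\otimes H_\tau^\infty$ and define $u_n$ by $u_n^\sharp=u$. Consider the skew-adjoint operator $D_n=\pi^{\kappa,i\lambda_n}(Z_0)+i\langle\lambda_n',Z_0\rangle$. By (\ref{Lcov}) the vectors $D_n^ku_n$ are bounded in $n$. Since $[D_n,\Phi_n(f)]=\Phi_n(Z_0f)$, so are the vectors $D_n^k\Phi_n(f)^*u_n$.

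In the compact picture $D_n=ip_n+D_n'$, where $D_n'$ is a covariant derivative along $\mathcal X$ plus a term of order zero which is bounded in $C^\infty$. Let $\chi\in C_c^\infty(\R)$ equal $1$ on $[0,1]$ and put $\phi=(1-\chi(p_n/r))\psi$. We iterate the identity
$$\phi=D_n(\phi/ip_n)-D_n'(\phi/ip_n)$$
$N$ times. By (\ref{symb}) this gives $\phi=\sum_{k\le N}D_n^k\phi_k$ with $|\phi_k|\le C_Np_n^{-N}1_{\{p_n\ge r\}}$. For large $N$ it follows from (\ref{vol}) that
\begin{equation}\label{tail}
|\langle u_n,\Phi_n(f)\phi\rangle|\le Cd_n^{1/2}r^{-1}.
\end{equation}

The functions $p^j(k(\exp x))$ and $\langle\varpi_j,\log a(\exp x)\rangle$ on $\bar{\fr u}$ are nonnegative and vanish on the centralizer of $\varpi_j$. So they vanish there to second order. Since $t_{n,j}\ve_\beta^2\le1$ whenever $\beta(\varpi_j)\ne0$, the functions $p_n(k(\exp\Delta_nx))$ and $\langle\lambda_n',\log a(\exp\Delta_nx)\rangle$ converge locally uniformly along a subsequence, say to $p$ and $q$. Consequently
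$$d_n^{-1/2}(\chi(p_n/r)\psi)^\sharp\to\chi(p/r)e^{iq}\otimes\psi|_{K_L}\quad\text{in }L^2,$$
and $d_n^{-1/2}(\Phi_n(f)\psi)^\sharp\to e^{iq}\otimes\psi'|_{K_L}$ locally uniformly. Using (\ref{tail}) and letting $r\to\infty$ we obtain
$$\langle u,e^{iq}\otimes\psi'|_{K_L}\rangle=\langle u,e^{iq}\otimes\Phi(f)(\psi|_{K_L})\rangle$$
for all $u$.
\end{proof}

\section{Invariance of the lifts}

\para
We can now state the main result.

\begin{theorem}\label{main}
Let $\xi_n$ be an arranged sequence which satisfies (A) and (B) of \ref{hyp}.
\begin{enumerate}
\item The lift $\sigma_T$ extends to a bounded functional on $A_\gamma$ which is invariant under right translations by $AL'$.
\item Its average $\bar\sigma_T$ over $K_L$ is an $AL'$-invariant state. On $A_\gamma^K$ both functionals agree with the limit of the states given by the eigensections $\xi_n(\psi_T)$.
\end{enumerate}
\end{theorem}

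If no root stays bounded, then (A) and (B) hold, $K_L=M$, and $\bar\sigma_T=\sigma_T$. This includes the regular case of \cite{BO}. In general the theorem rests on the following proposition.

\begin{prop}\label{key}
Under (A) and (B) the measure $\Phi$ is invariant under each simple factor $S$ of $L'$.
\end{prop}

\para
The proof of Proposition \ref{key} takes up Sections \ref{cov} to \ref{ent}. Let us first deduce the theorem. Put $\psi=\psi_T|_{K_L}$. For smooth $K$-finite $f$, Proposition \ref{comp} gives
\begin{equation}\label{formula}
\sigma_T(f)=\langle(\Phi(f^*)\psi)(1),T\rangle .
\end{equation}
By Proposition \ref{key} and (\ref{Pcov}), $\Phi(f^*)$ commutes with $\tau(L')$. The group $L'$ is transitive on $K_L/M$, so Sobolev's inequality bounds the right hand side of (\ref{formula}) by $C\|f\|$. It therefore defines the required extension, which is invariant under $A_1L'=AL'$ because $\Phi$ is.

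The vector $\psi$ is $K_L$-invariant. Averaging (\ref{formula}) thus gives $\bar\sigma_T(f)=\langle\psi,\Phi(f)\psi\rangle$, and this is an $AL'$-invariant state. For $f\in A_\gamma^K$ the same averaging over $K$ gives $\sigma^{\xi_n}_{\psi_T,\delta_T}(f)=\langle\xi_n\psi_T,f\xi_n\psi_T\rangle$. This proves Theorem \ref{main}.\qed

\begin{kor}\label{hom}
Assume in addition that $\lambda_n$ stays at bounded distance from a wall. Then the limit of the measures $|\xi_n(\psi_T)|^2d{\rm vol}$ on $\Gamma\backslash G/K$ is the projection of a mixture of homogeneous measures on closed orbits of groups containing $L'\ne\{1\}$. It gives no mass to any compact flat or closed geodesic.
\end{kor}

\begin{proof}
Apply Ratner's theorem \cite{Ra} to the $L'$-ergodic components of $\bar\sigma_T|_{C(X)}$. An $L'$-orbit meets the preimage of a flat in a set of Haar measure zero. The last assertion follows from Fubini's theorem.
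\end{proof}

\section{Covariant measures}\label{cov}

\para
From now on $S$ is a fixed simple factor of $L'$. A {\em $\tau$-measure} on a Borel $S$-space is a weakly $\sigma$-additive measure $\Psi$ with values in the positive bounded operators on $H_\tau$ such that $\Psi(gE)=\tau(g)\Psi(E)\tau(g)^{-1}$ for $g\in S$. An example is $\Phi$.

\begin{prop}\label{proj}
Let $V$ be a finite-dimensional real representation of $S$, and let $\Psi$ be a $\tau$-measure on $X\times(\PP(V)\setminus\PP(V^S))$. Then the image of $\Psi$ in $X$ is $S$-invariant.
\end{prop}

In this section the letters $K,A,N,M,P,\rho$ refer to $S$. The noncompact picture for the other factors of $L$ shows that $\tau|_S$ is a direct sum of unitary principal series of $S$. By (B) their parameters $(\kappa,\lambda)$ have the property that $d\kappa$ vanishes on $\fr m\cap\fr g^\alpha$ whenever $\langle\lambda,\alpha\rangle=0$. This property is stable under the Weyl group.

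\para
For a Weyl group element $w$ let $C_w=NwP/P$, $\partial C_w=\bar C_w\setminus C_w$, and $N_w=N\cap w\bar Nw^{-1}$. Let $f$ be a smooth vector in one of these principal series. If $f$ vanishes near $g\,\partial C_w$, then
$$\cJ_wf(h)=\int_{N_w}f(hnw)\,dn$$
has a compactly supported integrand for $h$ near $g$.

\begin{lem}\label{uc}
If $f$ vanishes near $g\,\partial C_w$ and $\cJ_wf$ vanishes near $g$, then $f$ vanishes near $g\,\bar C_w$.
\end{lem}

\begin{proof}
First let the rank be one, with indivisible positive root $\alpha$, and let $w\neq1$ and $g=1$. We may assume that $\kappa$ is irreducible. For $f'$ in $\mathcal F=\mathcal U(\fr s)f$ the function $n\mapsto f'(nw)$ has compact support and integral zero.

Suppose $f\ne0$. Grade the polynomials on $N$ by the action of $A$. Let $k\ge1$ be the least degree in which some element of $\mathcal F$ has a nonzero moment. Since $\fr n$ lowers degrees, the moments of degree $k$ define a nonzero finite-dimensional quotient of $\mathcal F/\fr n\mathcal F$. On it $\fr a$ acts by $\rho+k\alpha+i\lambda$. We compute the Casimir operator on this quotient and on the principal series, and find
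$$c'+k^2|\alpha|^2+2ik\langle\lambda,\alpha\rangle=c(\kappa).$$
Here $c'\ge0$ and $c(\kappa)$ are eigenvalues of the Casimir operator of $\fr m$ on the quotient and on $V_\kappa$. Hence $\langle\lambda,\alpha\rangle=0$ and $c(\kappa)>0$, which is excluded. So $f=0$.

In general we use induction on the length of $w$, the case $w=1$ being trivial. Write $w=s_\alpha w'$ with $\alpha$ simple and $w'$ shorter. Let $P_\alpha\supset P$ be the parabolic subgroup attached to $\alpha$. Then
$$P_\alpha\bar C_{w'}=\bar C_w,\qquad\bar C_{w'}\cup P_\alpha\partial C_{w'}\subset\partial C_w .$$
For $h$ near $g$ the function $p\mapsto\cJ_{w'}f(hp)$ is therefore defined on all of $P_\alpha$ and vanishes near $1$. It is a smooth vector of the principal series of the rank one group of $\alpha$ whose parameters are the restrictions of $w'(\kappa,\lambda)$. Its rank one integral is $p\mapsto\cJ_wf(hp)$. By the first part it vanishes identically. The induction hypothesis now applies at every point of $gP_\alpha$.
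\end{proof}

\para
A nonzero $Z\in\fr a$ defines a proper parabolic subgroup $Q=L_QN_Q$, where $\fr n_Q$ is the sum of the positive eigenspaces of $\ad Z$. Put $a_s=\exp(sZ)$ and $R_Z=\exp(\R Z)N_Q$.

\begin{lem}\label{wander}
Let $\Psi$ be a $\tau$-measure and let $E$ be a Borel set. Suppose that $\{r\in R_Z\mid r\Omega E\cap\Omega E\ne\emptyset\}$ is bounded for some neighbourhood $\Omega$ of $1$ in $S$. Then $\Psi(E)=0$.
\end{lem}

\begin{proof}
After conjugation $Z$ is dominant. As $\Psi(E)\ge0$, we may compress $\Psi$ to one summand of $\tau|_S$. For $b\in\Omega$ the Cauchy--Schwarz inequality gives
$$|\langle u,\tau(rb)\Psi(E)v\rangle|^2\le C\|v\|^2\langle u,\Psi(rbE)u\rangle .$$
By hypothesis the function $\int_{R_Z}1_{rbE}\,dr$ is bounded, where $dr$ is left Haar measure. So the left hand side is integrable over $R_Z$, uniformly in $b$.

Put $f=\tau(\varphi)\Psi(E)v$, where $\varphi\in C_c^\infty(S)$ is supported close to $1$, and $f_b=\tau(b)f$. We obtain
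\begin{equation}\label{bessel}
\int_{N_Q}\int_\R e^{2s\rho(Z)}|\langle\tau(n^{-1})u,\tau(a_{-s})f_b\rangle|^2ds\,dn<\infty
\end{equation}
for all $u$ and all $b$ near $1$. Since $K_Q=K\cap L_Q$ normalizes $R_Z$, this holds for all $b$ near $K_Q$. It suffices to show $f=0$.

The $Q$-orbits on $S/P$ are the sets $K_QC_w$, where $w$ is shortest in its coset under the Weyl group of $L_Q$. By induction on the length we may assume that $f$ vanishes near the compact set $K_Q\partial C_w=Q\,\partial C_w$. Then so does $f_b$ for $b$ near $K_Q$.

Write $w\bar Nw^{-1}=N^-N^0N^+$ according to the sign of $\ad Z$. Here $N^+=N_w$ by the choice of $w$. Let $\pm2\rho^\pm$ be the trace of $\ad Z$ on $\fr n^\pm$, so that $\rho^++\rho^-=\rho(Z)$. For $x\in w\bar Nw^{-1}$ we have, up to a factor of modulus one which depends only on $s$,
$$(\tau(a_{-s})f_b)(xw)=e^{s(\rho^+-\rho^-)}f_b(a_sxa_{-s}w).$$
Let $u$ be smooth with compact support in $w\bar NP/P$. We substitute $y=a_sx^+a_{-s}$. By the vanishing of $f_b$ the variable $y$ then ranges over a fixed compact set for large $s$. Hence, as $s\to\infty$,
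$$e^{s\rho(Z)}|\langle u,\tau(a_{-s})f_b\rangle|\to\Big|\int_{N^-}\int_{N^0}\langle u(x^-x^0w),\cJ_wf_b(x^0)\rangle\,dx^0dx^-\Big| .$$
By (\ref{bessel}) this limit vanishes with $\tau(n^{-1})u$ in place of $u$ for almost all small $n$. By continuity it vanishes for $u$. As $u$ is arbitrary, $\cJ_wf(b^{-1})=0$ for $b$ near $K_Q$. Lemma \ref{uc} shows that $f$ vanishes near $K_Q\bar C_w$.
\end{proof}

\begin{kor}\label{rec}
A $\tau$-measure on a compact metric $S$-space is concentrated on the points $y$ such that $l_ny\to y$ for some sequence $l_n\to\infty$ in $S$.
\end{kor}

\begin{proof}
The other points are covered by countably many sets of the form $\{y\in O\mid gy\notin O\text{ for all }g\notin D\}$ with $O$ open and $D\subset S$ compact. Lemma \ref{wander} applies to each of them.
\end{proof}

\para
We begin the proof of Proposition \ref{proj} with a reduction to flag manifolds. Projecting to the first nontrivial irreducible summand in which a point has a nonzero component, we may assume that $V$ is irreducible and nontrivial. The squared norm of the component in the lowest restricted weight space is a quadratic form on $V$ and an eigenvector of $P$. Its translates have no common zero in $\PP(V)$, and we map $\PP(V)$ to the projective space of the dual of their span.

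Thus we may assume that $V^*$ is spanned by the translates of a $P$-eigenvector $\ell$ of nonzero weight $Z\in\fr a$. The line $\R\ell$ is stable under the parabolic subgroup $Q$ defined by $Z$. Let $v_0\in V$ be the lowest weight vector with $\ell(v_0)=1$.

Following \cite{BLV}, define a map $m$ from $\{\ell\ne0\}\subset\PP(V)$ to $\fr s$ by
$$B(m(y),Y)=(Y\ell)(y)/\ell(y).$$
It is $Q$-equivariant with values in $Z+\fr n_Q$, on which $N_Q$ acts simply transitively. So $\{\ell\ne0\}\cong N_Q\times m^{-1}(Z)$. The set $m^{-1}(Z)$ is closed in the affine space $v_0+\ker\ell$. The group $a_s$ acts on this space linearly, with fixed point $v_0$ and positive exponents. Hence $R_Z$ acts properly on the open set $\{\ell\ne0\}\setminus N_Q[v_0]$.

By Lemma \ref{wander} this set and its translates are null. Therefore $\Psi$ is concentrated over the closed orbit $S[v_0]$.

\para
It remains to treat a $\tau$-measure $\Psi$ on $X\times S/Q$, where $Q$ is a proper parabolic subgroup. We choose a defining element $Z$ such that $\ad Z$ has integer eigenvalues.

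Apply Naimark's dilation and the imprimitivity theorem \cite{Gr}. We get a unitary representation of $Q$ on a Hilbert space $\cK$, a $Q$-covariant spectral measure $\Pi$ on $X$ acting in $\cK$, and a bounded $S$-map $j:H_\tau\to\Ind_Q^S\cK$ such that
\begin{equation}\label{imp}
\langle v,\Psi(E\times S/Q)v\rangle=\int_K\|\Pi(k^{-1}E)(jv)(k)\|^2dk .
\end{equation}

We claim that $j$ maps into $\Ind_Q^S\cK^{N_Q}$. Filter $1=N_0\subset N_1\subset\dots\subset N_Q$ by the eigenvalues of $\ad Z$, starting with the largest. Suppose that $j$ maps into $\Ind_Q^S\cK^{N_i}$. The spectral measure of the abelian group $N_{i+1}/N_i$ on $\cK^{N_i}$ induces a covariant spectral measure on the vector bundle $S\times_Q(\fr n_{i+1}/\fr n_i)^*$. Its compression by $j$ is a $\tau$-measure. The group $R_{-Z}$ acts properly on the set of nonzero vectors over the open cell $\bar N_QQ/Q$. By Lemma \ref{wander} the $\tau$-measure lives on the zero section. Thus $j$ maps into $\Ind_Q^S\cK^{N_{i+1}}$, and the claim follows.

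Let $\mathcal H$ be the Harish-Chandra module of a finite sum of summands of $\tau|_S$. For $v\in\mathcal H$ the function $jv$ is smooth. The map $v\mapsto(jv)(1)$ factors through $\mathcal H/\fr n_Q\mathcal H$, on which $Z$ acts locally finitely \cite{CO}. Hence each $(jv)(k)$ is a finite sum of $N_Q$-fixed eigenvectors $e_i$ of $a_s$. The measures $m_{ii}=\langle e_i,\Pi(\cdot)e_i\rangle$ are $R_Z$-invariant.

The group $R_Z$ is epimorphic in $S$, i.e., it fixes no nonzero vector in a nontrivial irreducible finite-dimensional representation. Indeed, the $N_Q$-fixed vectors form the top eigenspace of $Z$, and the top eigenvalue is positive since $S$ is simple. By Mozes' theorem \cite{Mo}, a finite measure on $X$ invariant under a connected algebraic epimorphic subgroup of $S$ is $S$-invariant. This applies to $m_{ii}$.

The measure $\langle e_i,\Pi(\cdot)e_k\rangle$ has a bounded density with respect to $m_{ii}+m_{kk}$. This density is an eigenfunction of $a_s$, so it is $S$-invariant by the Howe--Moore theorem. Hence (\ref{imp}) is $S$-invariant for a dense set of $v$. This proves Proposition \ref{proj}.\qed

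\section{Blowing up an orbit}\label{blow}

\para
Let $C$ be the normalizer of $S$ in $G$. It contains $L$, and $\fr c=\fr s\oplus\fr z_{\fr g}(\fr s)$. Let $V$ be the orthogonal complement of $\fr c$ with respect to $B$. Then $V^S=0$. Assumption (A) says that $V\ne0$.

\begin{prop}\label{orbit}
The restriction of $\Phi$ to any orbit $O=x_0C$ is $S$-invariant.
\end{prop}

We give $O$ the topology of a homogeneous space of $C$. For compact $O'\subset O$ the map $(z,y)\mapsto z\exp y$ is an embedding on $O'\times\{y\in V\mid|y|\le\delta\}$ if $\delta$ is small. Functions written in these coordinates are extended by zero.

Let $\ve=\ve(n)$ be the largest $\ve_\beta$ with $V\cap\fr g_\beta\ne0$. We may assume that it is attained at a fixed positive weight $\beta_0$, and that the ratios $\ve_\beta/\ve$ converge for the weights of $V$.

\para
We first show that the eigenfunctions do not concentrate at the scale $\ve$.

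\begin{lem}\label{tube}
For all $u\in L^2(\bar{\fr u})\otimes H_\tau$, all compact $O'\subset O$ and all $r>0$, the integral of $|I_nu|^2$ over $O'\exp\{|y|\le r\ve\}$ tends to zero.
\end{lem}

\begin{proof}
For $\varphi\in C_c(O\times V)$ put $\varphi_n(z\exp y)=\varphi(z,y/\ve)$. Along a subsequence the operators $I_n^*\varphi_nI_n$ converge weakly. The limits define a bounded positive operator valued measure on $O\times V$. We must show that its image $\Theta$ in $V$ is zero.

By Lemma \ref{heis}, conjugation by $\sW(Y)$ fixes $\Theta(\varphi)$ if $Y\in\fr c\cap\fr g_\beta$. It replaces $\varphi$ by $\varphi(\cdot+(\lim\ve_\beta/\ve)Y)$ if $Y\in V\cap\fr g_\beta$. By (\ref{Lcov}), conjugation by $\omega(a)$, $a\in A_1$, replaces $\varphi$ by $\varphi\circ\Ad(a^{-1})$.

Choose $Y_\pm\in V\cap\fr g_{\pm\beta_0}$ with $B(Y_+,Y_-)=\pi$, and put $e_\pm^t(y)=e^{\pm itB(y,Y_\pm)}$. Under conjugation by the $\sW(Y)$, the operators $\Theta(e^t_\pm)$ and $\sW(tY_\pm)$ are multiplied by the same scalars. By irreducibility,
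$$\Theta(e_\pm^t)=\sW(tY_\pm)\otimes c_\pm(t).$$
Conjugation by $\omega(A_1)$ shows that $c_\pm$ is constant on $t>0$. By weak continuity $c_\pm(1)=c$, where $\Theta(1)=1\otimes c$.

Suppose that $\langle v,cv\rangle=1$ for some $v$. Compression by $v$ gives a unital completely positive map on the bounded Borel functions on $V$. It sends the unitaries $e_\pm^1$ to the unitaries $\sW(Y_\pm)$. So $e^1_\pm$ lie in its multiplicative domain, and $\sW(Y_+)$ commutes with $\sW(Y_-)$. But these two operators anticommute. Hence $c=0$.
\end{proof}

\para\label{mu}
Let $(u_i)_{i\ge1}$ be an orthonormal basis of $L^2(\bar{\fr u})\otimes H_\tau$, and put $\mu_n=\sum_i2^{-i}|I_nu_i|^2dx$. These measures converge to an $A_1$-invariant probability measure $\mu$ which has the same null sets as $\Phi$. If $F_n$ are uniformly bounded functions with $\int|F_n|\,d\mu_n\to0$, then $I_n^*F_nI_n\to0$ weakly.

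We have $\mu(O'\exp\{0<|y|\le\delta\})\to0$ as $\delta\to0$. Together with Lemma \ref{tube} this allows us to choose $r_n\to\infty$ and $\delta_n\to0$ so slowly that, for every compact $O'\subset O$,
\begin{equation}\label{null}
\begin{gathered}
\mu_n(O'\exp\{|y|\le r_n\ve\})\to0,\\
\lim_{\delta\to0}\limsup_n\mu_n(O'\exp\{\delta_n^2\le|y|\le\delta\})=0 .
\end{gathered}
\end{equation}
For $\varphi\in C_c(O\times\PP(V))$ we now put
$$\varphi_n(z\exp y)=\varphi(z,[y])\,1_{\{0<|y|\le\delta_n\}} .$$
Right translation by $\exp(\ve_\beta Y)$, with $Y$ in $\fr c\cap\fr g_\beta$ or in $V\cap\fr g_\beta$, changes $z$ by $o(1)$ and $y$ by $O(\ve)+o(|y|)$. By (\ref{null}) it changes $\varphi_n$ by $o(1)$ in $L^1(\mu_n)$. The weak limit of $I_n^*\varphi_nI_n$ along a subsequence therefore commutes with all $\sW(Y)$. It has the form $1\otimes\Psi(\varphi)$.

For $l\in S$ we have $z\exp(y)l^{-1}=zl^{-1}\exp(\Ad(l)y)$, and by (\ref{null}) the distortion of the cutoff is negligible. So $\Psi$ is a $\tau$-measure on $O\times\PP(V)$.

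If $\varphi$ depends on $z$ only, compare $\varphi_n$ with the continuous function $\varphi(z)\chi(|y|/\delta)$, where $\chi$ is a cutoff equal to $1$ near $0$, and let $\delta\to0$. By (\ref{null}) we get $\Psi(\varphi)=\Phi(\varphi1_O)$. Thus the image of $\Psi$ in $X$ is $\Phi|_O$, and Proposition \ref{orbit} follows from Proposition \ref{proj}.\qed

\section{Entropy transverse to the normalizer}\label{ent}

\para
Put $a=\exp Z_0$. Its action on $X$ expands the $U$-orbits and commutes with $S$. A connected subgroup $W\subset U$ normalized by $a$ will be called {\em graded}. It acts freely on $X$, since $\Gamma$ is cocompact.

Let $\nu$ be an $a$-invariant probability measure. Its leafwise measures $\nu_x^W$ are Radon measures on $W\cong xW$, defined up to scalars. A measurable partition $\cA$ is {\em subordinate} to $W$ if $a^{-1}\cA$ refines $\cA$ and almost every atom $\cA(x)$ is a bounded neighbourhood of $x$ in $xW$. The finite number $h_\nu(W)=H_\nu(a^{-1}\cA\mid\cA)$ does not depend on $\cA$. Call a set {\em thin} if its $\delta$-neighbourhood has measure $O(\delta)$. We use the following facts, for which see \cite{LY}, \cite[\S\S6,7]{EL} and \cite{Ya}.

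\begin{itemize}
\item[(E1)] If $\eta$ is a measurable partition into small pieces of $W$-orbits whose boundaries lie in a thin set, then $\cA=\bigvee_{k\ge0}a^k\eta$ is subordinate. If $\eta$ is obtained by cutting a fine finite partition $\cP$ with thin boundary into local $W$-orbits, then $H_\nu(\bigvee_{k=1}^na^{-k}\cP\mid\cA)=nh_\nu(W)$.
\item[(E2)] The entropy of $a$ is $h_\nu(U)$. It equals $h_\nu(W)$ if almost all $\nu_x^U$ are supported in $W$.
\item[(E3)] The number $h_\nu(W)$ is upper semicontinuous in the pair $(\nu,\fr w)$ \cite[Theorem A]{Ya}. The same holds for the diagonal action of $a$ on $X\times X$.
\end{itemize}

For ergodic $\nu$ let $W(\nu)$ be the smallest graded subgroup which contains the support of $\nu_x^U$. It is almost surely independent of $x$.

\para
The next lemma produces invariance from two product structures.

\begin{lem}\label{prod}
Let $\nu$ be ergodic. Suppose that $W:=W(\nu)=E\ltimes F=E\ltimes F'$ with graded subgroups $E$ and $F\ne F'$, and that
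$$h_\nu(E)+h_\nu(F)\ge h_\nu(W),\qquad h_\nu(E)+h_\nu(F')\ge h_\nu(W).$$
Then $\nu$ is invariant under a nontrivial graded subgroup of $E$.
\end{lem}

\begin{proof}
In an orbit $xW$ every $F$-orbit meets every $E$-orbit exactly once. So $xW$ is the product of its set of $F$-orbits and its set of $E$-orbits. We write $e$ and $f$ for these two coordinates and call product sets rectangles. The map $a$ preserves rectangles.

Cover $X$ by finitely many small boxes
$$\{zfe\mid z\in D_i,\ f\in F,\ e\in E,\ |\log f|<r_i,\ |\log e|<r_i\},$$
where the $D_i$ are discs transverse to the $W$-orbits. Assign each point to the first box containing it. Cut the boxes into $W$-plaques, and cut each plaque further according to each of the two inequalities of every neighbouring box. The pieces are rectangles, and for generic radii their boundaries lie in a thin set. By (E1) we get a subordinate partition $\cA$ whose atoms are rectangles. Its intersections with the $E$-orbits and with the $F$-orbits are subordinate to $E$ and to $F$.

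Let $p$ be the conditional measure on an atom of $\cA$, with marginals $p^1,p^2$. Let $A_i$ be the atoms of $a^{-n}\cA$ of positive measure inside it. They carry $p$, since the entropy is finite. Let $p_i^1,p_i^2$ be the marginals of $p(\cdot\mid A_i)$, and put
$$q=\sum_ip(A_i)\,p_i^1\otimes p_i^2 .$$
The $A_i$ are disjoint rectangles. Hence on $A_i$ the density of $q$ with respect to $p^1\otimes p^2$ is $p(A_i\mid e)\,p(A_i\mid f)/p(A_i)$. Moreover $p$ and $q$ have the same marginals on $A_i$. The average over the atoms of $\cA$ of the relative entropy of $q$ with respect to $p^1\otimes p^2$ is therefore
$$n\,(h_\nu(W)-h_\nu(F)-h_\nu(E))\le0 .$$
So $q=p^1\otimes p^2$, and in particular $p(A_i)=(p^1\otimes p^2)(A_i)$. Letting $n\to\infty$ we get $p=p^1\otimes p^2$.

The atoms $(a^n\cA)(x)$ exhaust $xW$, so $\nu_x^W$ is a product measure. If $\pi:W\to E$ is the projection with kernel $F$, it follows that
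$$\nu^E_{xu}\propto\pi(u)^{-1}\nu_x^E$$
for almost all $x$ and $\nu_x^W$-almost all $u$. The same holds for the projection $\pi'$ with kernel $F'$. Hence $\pi'(u)\pi(u)^{-1}$ lies in the closed group $I_x=\{e\in E\mid e\nu_x^E\propto\nu_x^E\}$. The set $\{\pi=\pi'\}$ is a proper graded subgroup of $W$, so it does not carry $\nu_x^W$. Thus $I_x\ne\{1\}$ almost everywhere.

The rest is a standard argument, compare \cite{EK}. We have $I_{ax}=aI_xa^{-1}$. Poincar\'e recurrence shows in turn that $I_x$ is not discrete, that its Lie algebra is fixed by $\Ad(a)$, and that the character by which $I_x^0$ multiplies $\nu_x^E$ is trivial. By ergodicity $I=I_x^0$ is constant. Since $I_{xe}=e^{-1}I_xe$, the support of $\nu_x^E$ normalizes $I$. So $\nu_x^E$ is also right $I$-invariant, which means that $\nu$ is $I$-invariant.
\end{proof}

\begin{lem}\label{rat}
Let $\nu$ be ergodic, and let $\fr h$ be the Lie algebra of its stabilizer in $G$. If $S$ normalizes $\fr h$ and does not centralize $\fr h\cap\fr u$, then $\nu$ is $S$-invariant.
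\end{lem}

\begin{proof}
The algebra $\fr h$ is graded by $\ad Z_0$. Choose $Y\in\fr h$ of degree $j>0$ and $Y'\in\fr s$ such that $Y_1=[Y',Y]\ne0$. Then $Y_1\in\fr h$.

By Ratner's theorem \cite{Ra} the ergodic components of $\nu$ under $\exp(\R Y_1)$ are homogeneous measures on closed orbits. The Lie algebras of their stabilizers form an $a$-equivariant family. By recurrence and ergodicity they are almost all equal to one algebra $\fr h_1$, and $\fr h_1\subset\fr h$. The corresponding connected group has a cocompact lattice $\Lambda$ contained in a conjugate of $\Gamma$.

As $\Gamma$ is cocompact, the $G$-conjugacy class of a finite generating tuple of $\Lambda$ is closed. This implies that the Zariski closure of $\Lambda$ is reductive \cite{Ri}. Its Lie algebra $\fr z$ normalizes $\fr h_1$, and by the Borel density theorem it contains the nilpotent element $Y_1$. The ideal $\fr h_1\cap\fr z$ of $\fr z$ therefore contains an $\fr{sl}_2$-triple through $Y_1$.

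So there is $Y_2\in\fr h$ of degree $-j$ with $0\ne B(Y_1,Y_2)=B(Y',[Y,Y_2])$. Thus $[Y,Y_2]\in\fr h\cap\fr l$ has a nonzero component in the ideal $\fr s$ of $\fr l$. It follows that $\fr h\cap\fr s$ is a nonzero ideal of $\fr s$, hence equal to $\fr s$.
\end{proof}

\para
We turn to the case of vanishing transverse entropy. Recall that $V=\fr c^\perp$.

\begin{lem}\label{zero}
Let $\nu$ be an $a$-invariant probability measure which gives no mass to any $C$-orbit. Suppose that its leafwise measures along $U$ and along $\bar U$ are supported in $C$. Then there is a measurable $S$-equivariant map from a conull $S$-invariant subset of $X$ to the probability measures on $\PP(V)$.
\end{lem}

\begin{proof}
Lift $\nu$ to $G$, multiply by a positive continuous integrable function, and push forward to $G/C$. The resulting finite measure $m$ is $\Gamma$-quasi-invariant and has no atoms. Fix a Riemannian metric $d$ on $G/C$. We claim that, for $m$-almost all $y$,
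\begin{equation}\label{dim}
\liminf_{r\to0}\frac{\log m\{y'\mid d(y,y')\le r\}}{\log r}=0 .
\end{equation}

Let $\cP$ be a fine finite partition of $X$ with thin boundary, and put $\cP_k^n=\bigvee_{i=k}^na^{-i}\cP$. Lift each cell to $G$ and map it to $G/C$. Let $\cC$ be the partition of the cells into the fibres of these maps. Let $\cT_n$ be their partition into preimages of coordinate cubes of side $e^{-n}$.

Two points in one atom of $\cP_{-n}^n$ differ by an element $\bar uul$, with $l\in L\subset C$ bounded and $\bar u\in\bar U$, $u\in U$ of size $O(e^{-n})$. So such an atom meets a bounded number of atoms of $\cT_n$. If $h$ is the entropy of $a$, then
$$H(\cT_n)=H(\cP_{-n}^n\vee\cT_n)-H(\cP_{-n}^n\mid\cT_n)\le2nh+o(n)-H(\cP_{-n}^n\mid\cC).$$
The partition of (E1) for $U\cap C$ refines $\cC\vee\cP_{-n}^0$. The one for $\bar U\cap C$ and $a^{-1}$ refines $\cC$. By (E1) and (E2),
$$H(\cP_{-n}^n\mid\cC)=H(\cP_{-n}^{-1}\mid\cC)+H(\cP_1^n\mid\cC\vee\cP_{-n}^0)\ge2nh .$$
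Hence $H(\cT_n)=o(n)$, and Fatou's lemma gives (\ref{dim}).

For $s,r>0$ consider the probability measure proportional to
$$\max(d(y,y'),r)^{-s}\,dm(y')$$
on a normal ball around $y$ of radius independent of $r$ and $s$. It is a mixture of normalized restrictions of $m$ to balls around $y$. By (\ref{dim}) the normalizing constant tends to infinity as $r\to0$, so the radii of these balls tend to zero in probability. The measure has no atom at $y$. Let $\eta_y^{s,r}$ be its image under $y'\mapsto[\exp_y^{-1}y']\in\PP(T_y(G/C))$.

Let $g\in\Gamma$. Near $y$ it distorts distances by a factor at most $c=c(g,y)$, and hence the weight by a factor at most $c^s$. It acts on directions by its differential, up to an error which vanishes at $y$. By the Besicovitch differentiation theorem almost every $y$ is a Lebesgue point of its Radon--Nikodym derivative. For a continuous function $\theta$ with $|\theta|\le1$ on the projective tangent bundle we thus have, almost everywhere,
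$$\limsup_{r\to0}|\eta^{s,r}_{gy}(\theta)-\eta^{s,r}_y(\theta\circ g)|\le c^{2s}-1 .$$
Take weak-$*$ limit points in $L^\infty(m)$, first for $r\to0$ and then for $s\to0$. This yields a $\Gamma$-equivariant family of probability measures $\eta_y$, defined on a $\Gamma$-invariant conull set. Since $T(G/C)=G\times_CV$, the map $\Gamma g\mapsto g^{-1}_*\eta_{gC}$ has the required properties.
\end{proof}

\para
We now prove Proposition \ref{key}. Null sets refer to the measure $\mu$ of \ref{mu}, and invariance of sets is understood up to null sets. Call an $S$-invariant Borel set {\em good} if the restriction of $\Phi$ to it is $S$-invariant. Invariant subsets, countable unions and $a$-translates of good sets are good. So there is a largest good set, and its complement $X_0$ is invariant under $S$ and $a$. We must show that $X_0$ is null. Proposition \ref{proj}, applied to graphs, has the following consequence.

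\begin{itemize}
\item[$(*)$] A measurable $S$-equivariant map from an invariant subset of $X_0$ to a Grassmannian of a finite-dimensional representation takes $S$-fixed values almost everywhere.
\end{itemize}

Let $\nu_x=\lim\frac1n\sum_{k<n}\delta_{a^kx}$ be the $a$-ergodic components of $\mu$. Then $\nu_{lx}=l\nu_x$ for $l\in S$. Each measure $\langle v,\Phi(\cdot)v\rangle$ is $a$-invariant and absolutely continuous with respect to $\mu$, so it is a mixture of the $\nu_x$. Hence the set where $\nu_x$ is $S$-invariant is good. For almost every $x\in X_0$ the measure $\nu=\nu_x$ therefore has the following properties.

\begin{enumerate}
\item It is ergodic for $a$ and not $S$-invariant.
\item The group $S$ normalizes $W=W(\nu)$ and the Lie algebra $\fr h$ of the stabilizer of $\nu$. This follows from $(*)$.
\item There is a sequence $l_n\to\infty$ in $S$ with $l_n\nu\to\nu$. This is Corollary \ref{rec} for the image of $\Phi$ under $x\mapsto\nu_x$.
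\item Let $\fr f_0\subset\fr w$ be a subalgebra which is a sum of weight spaces of $\R Z_0+(\fr a\cap\fr s)$ in $\fr w$, and whose $S$-orbit is compact. Then the points of this orbit at which $h_\nu$ is maximal are Zariski dense in it.
\end{enumerate}

To see the fourth property, note that there are finitely many sets of weights, and that the maximum is attained by (E3). The set of maximizers depends equivariantly on $x$. So does the space of forms of a given degree in the Pl\"ucker coordinates which vanish on it. By $(*)$ this space is $S$-invariant, and its elements vanish on the whole orbit.

\para
We claim that $S$ centralizes $W$ for every such $\nu$. Suppose that it does not. Write $l_n=k_n\exp(Y_n)k_n'$ with dominant $Y_n\in\fr a\cap\fr s$, and with $k_n\to k$ and $k_n'\to k'$ in $K\cap S$. Let $(j,\beta)$ run through the weights of $(Z_0,\fr a\cap\fr s)$ on $\fr w$. Since $S$ is simple and acts nontrivially, $s_n=\max\beta(Y_n)/j$ tends to infinity.

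We may assume that each sequence $s_n-\beta(Y_n)/j$ is bounded or tends to infinity. Let $\fr e_0$ and $\fr f_0$ be the sums of the weight spaces of the first and of the second kind. The slope $\beta(Y_n)/j$ of a bracket is a proper convex combination of the slopes of its entries. So $\fr e_0$ is a subalgebra and $\fr f_0$ is a complementary ideal. They are normalized by $AN\cap S$ and by $A\bar N\cap S$ respectively, so their $S$-orbits are compact. The algebra $\fr e_0$ contains no nonzero $S$-fixed vector. The ideal $\fr f_0$ is not $S$-invariant, because $Y_n$ has positive trace on $\fr w/\fr f_0$.

Choose integers $m_n$ such that $\beta(Y_n)-jm_n$ tends to $+\infty$ for the weights of $\fr e_0$ and to $-\infty$ for those of $\fr f_0$. Put $g_n=l_na^{-m_n}$. Let $\tilde\nu_n$ be the image of $\nu$ under $x\mapsto(x,g_nx)$, and let $W_n\subset W\times W$ be the graph of conjugation by $g_n$. Since $g_n$ commutes with $a$, we have $h_{\tilde\nu_n}(W_n)=h_\nu(W)$.

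Along a subsequence $\tilde\nu_n$ converges to an invariant measure $\tilde\nu$, both of whose marginals are $\nu$. The groups $W_n$ converge to $F_1\times E_1$, where $\fr f_1=\Ad(k')^{-1}\fr f_0$ and $\fr e_1=\Ad(k)\fr e_0$. Hence
$$h_\nu(W)\le h_{\tilde\nu}(F_1\times E_1)\le h_\nu(F_1)+h_\nu(E_1).$$
The first inequality is (E3). The second holds because a product of subordinate partitions is subordinate.

The complements of $\fr e_1$ form a nonempty Zariski open subset of the orbit of $\fr f_0$. This orbit is irreducible and has positive dimension. By the fourth property the subset contains two different maximizers $F,F'$ of $h_\nu$. Lemma \ref{prod} applies to $E_1,F,F'$ and gives $\fr h\cap\fr e_1\ne0$. By Lemma \ref{rat} the measure $\nu$ is $S$-invariant. This contradicts the first property and proves the claim.

\para
Suppose that $\mu(X_0)>0$. By the claim the leafwise measures of $\mu|_{X_0}$ along $U$ are supported in $C$. The same argument with $a^{-1}$ applies to $\bar U$. By Proposition \ref{orbit} every $C$-orbit is good, so $\mu|_{X_0}$ gives it no mass. Lemma \ref{zero} now provides an equivariant family of probability measures $\eta_x$ on $\PP(V)$. Then
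$$\Psi(\varphi)=\int_{X_0}\Big(\int_{\PP(V)}\varphi(x,y)\,d\eta_x(y)\Big)\,d\Phi(x)$$
is a $\tau$-measure on $X\times\PP(V)$ whose image in $X$ is $\Phi|_{X_0}$. Since $V^S=0$, Proposition \ref{proj} shows that $X_0$ is good. This contradiction completes the proof of Proposition \ref{key}.\qed

\end{document}
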